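\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\newenvironment{proofclaim}[1][Proof of claim]{\begin{proof}[#1]}{\end{proof}}
\DeclareMathOperator{\col}{col}

\title{An oriented discrepancy version of Ore's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freschi and Lo proved that an oriented graph $G$ on $n\ge3$ vertices with $\delta(G)\ge n/2$ has a Hamilton cycle in which at least $\delta(G)$ edges point the same way, and they asked for an Ore-type analogue. Let $\sigma_2(G)$ be the least degree sum of two non-adjacent vertices. We prove that if $\sigma_2(G)\ge n$, then $G$ has a Hamilton cycle in which at least $\lceil\sigma_2(G)/2\rceil$ edges point the same way. This is best possible, and it settles a conjecture of Ai, Guo, Gutin, Lan, Shao, Yeo and Zhou that was previously known only asymptotically. When $\delta(G)\ge 3n/4$, we prove a stronger bound in terms of the degeneracy of the complement of~$G$.
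\end{abstract}

\maketitle

\section{Introduction}

Two of the oldest sufficient conditions for Hamiltonicity concern vertex degrees. Dirac~\cite{Dirac} showed that a graph $G$ on $n\ge3$ vertices is Hamiltonian if $\delta(G)\ge n/2$. Ore~\cite{Ore} showed that it is enough to assume $\sigma_2(G)\ge n$, where
$$\sigma_2(G):=\min\{d(x)+d(y): x,y \text{ are distinct and non-adjacent}\}.$$
For a complete graph we set $\sigma_2(G):=2(n-1)$, so that $\sigma_2(G)\ge2\delta(G)$ always holds.

In a {\it discrepancy} problem one asks for a Hamilton cycle that is also unbalanced in some sense. Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} studied this for $2$-edge-coloured graphs, and Gishboliner, Krivelevich and Michaeli~\cite{GKM} introduced the following version for oriented graphs. Throughout, degrees, paths and cycles in an oriented graph are those of its underlying graph. Given a path or cycle $C$ and a direction in which to traverse it, let $\sigma^+(C)$ count the {\it forward} edges, whose orientation agrees with the traversal, and let $\sigma^-(C)$ count the remaining {\it backward} edges. Put $\sigma_{\max}(C):=\max\{\sigma^+(C),\sigma^-(C)\}$. The following extension of Dirac's theorem was conjectured in~\cite{GKM} and proved by Freschi and Lo.

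\begin{theorem}[\cite{FL}]\label{thm:FL}
Every oriented graph $G$ on $n\ge3$ vertices with $\delta(G)\ge n/2$ has a Hamilton cycle $C$ with $\sigma_{\max}(C)\ge\delta(G)$.
\end{theorem}

Freschi and Lo asked whether Ore's theorem can be extended in the same way. Ai, Guo, Gutin, Lan, Shao, Yeo and Zhou proposed the following answer, which contains Theorem~\ref{thm:FL}.

\begin{conjecture}[\cite{AGG}]\label{conj:main}
Every oriented graph $G$ on $n\ge3$ vertices with $\sigma_2(G)\ge n$ has a Hamilton cycle $C$ with $\sigma_{\max}(C)\ge\lceil\sigma_2(G)/2\rceil$.
\end{conjecture}

They showed that this bound cannot be raised, by modifying an example from~\cite{GKM}.

\begin{construction}\label{con:sharp}
Given $n\le s\le 2n-4$, take a tournament on a set $A$ of $\lceil s/2\rceil$ vertices and an independent set $B$ of $n-\lceil s/2\rceil$ further vertices. Add all edges from $B$ to $A$, and delete one of these if $s$ is odd.
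\end{construction}

The resulting oriented graph has $\sigma_2=s$. In any Hamilton cycle $C$, each vertex of $B$ lies in one forward and one backward edge. Since $B$ is independent, $\sigma_{\max}(C)\le n-|B|=\lceil s/2\rceil$.

Towards Conjecture~\ref{conj:main}, it was shown in~\cite{AGG} that $\sigma_2(G)\ge n+8k$ forces a Hamilton cycle $C$ with $\sigma_{\max}(C)\ge(n+k)/2$, for all integers $k\ge0$ and $n\ge30+4(k-1)$. More recently, Chang, Cheng, Wang, Wei and Yan used regularity and absorption to obtain an asymptotic version.

\begin{theorem}[\cite{CCW}]\label{thm:asymptotic}
For every $\gamma>0$ there is an $n_0$ such that every oriented graph $G$ on $n\ge n_0$ vertices with $\sigma_2(G)\ge n$ has a Hamilton cycle $C$ with $\sigma_{\max}(C)\ge\sigma_2(G)/2-\gamma n$.
\end{theorem}

We prove Conjecture~\ref{conj:main} exactly and for every $n$.

\begin{theorem}\label{thm:main}
If $G$ is an oriented graph on $n\ge3$ vertices and $\sigma_2(G)\ge n$, then $G$ has a Hamilton cycle $C$ with $\sigma_{\max}(C)\ge\lceil\sigma_2(G)/2\rceil$.
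\end{theorem}

The only results quoted in the proof are Ore's theorem and R\'edei's theorem~\cite{Redei} that every tournament has a directed Hamilton path. Theorem~\ref{thm:main} also has a consequence for paths, whose minimum degree version appears in~\cite{FL}.

\begin{corollary}\label{cor:paths}
Every oriented graph $G$ on $n$ vertices has a path $P$ with $\sigma_{\max}(P)\ge\sigma_2(G)/2$. If $\sigma_2(G)\ge n-1$, then $P$ can be taken to be a Hamilton path.
\end{corollary}

This is clear for $n\le2$. If $\sigma_2(G)\ge n\ge3$, delete an edge from the cycle in Theorem~\ref{thm:main}, choosing one in the minority direction if possible. If $G$ is connected and $\sigma_2(G)\le n-1$, then the standard longest path argument gives a path with at least $\sigma_2(G)$ edges. Finally, if $G$ is disconnected, then $\sigma_2(G)\le n-2$ and some component has minimum degree at least $\sigma_2(G)/2$. The earlier cases apply to that component.

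For dense graphs we can go beyond Conjecture~\ref{conj:main}. Let $\col(\overline G)$ be the least $\ell$ for which $V(G)$ can be ordered so that each vertex has at most $\ell-1$ non-neighbours before it. This is one more than the degeneracy of the complement of $G$. The vertices of degree less than $\sigma_2(G)/2$ are pairwise adjacent, and listing them first shows that $\col(\overline G)\le n-\lceil\sigma_2(G)/2\rceil$.

\begin{theorem}\label{thm:dense}
If $G$ is an oriented graph on $n\ge3$ vertices and $\delta(G)\ge3n/4$, then $G$ has a Hamilton cycle $C$ with $\sigma_{\max}(C)\ge n-\col(\overline G)$.
\end{theorem}

For instance, if the complement of such a graph is a forest, then Theorem~\ref{thm:dense} gives $n-2$ forward edges, although $\sigma_2(G)/2$ may be only about $3n/4$. In Section~\ref{sec:conclusion} we show that $\col(\overline G)$ cannot be replaced by the independence number of $G$.

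\subsection{Notation}

We write $x\to y$ if there is an edge oriented from $x$ to $y$, and $x\sim y$ if $x\to y$ or $y\to x$. A {\it clique} is a set of pairwise adjacent vertices. If $H$ is a subgraph or a vertex set, then $|H|$ is its number of vertices and $d(v,H)$ is the number of neighbours of $v$ in $H$.

Every path and cycle comes with a direction of traversal; reversing it exchanges $\sigma^+$ and $\sigma^-$. A path may be a single vertex or empty. The successor and predecessor of a vertex $y$ are denoted by $y^+$ and $y^-$. We write $y^{++}:=(y^+)^+$ and $A^+:=\{y^+:y\in A\}$, and so on. For distinct vertices $y,z$ of a cycle $C$, the path that follows $C$ from $y$ to $z$ is denoted by $C[y,z]$. We say that $(C,P)$ {\it splits} $G$ if $C$ is a cycle, $P$ is a path, and every vertex of $G$ lies in exactly one of them.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with an outline. Let $k=\lceil\sigma_2(G)/2\rceil$. Following Freschi and Lo~\cite{FL}, we delete a vertex $w$ and obtain by induction a cycle $C$ through all other vertices with $\sigma^+(C)\ge k-1$. If $d(w)\ge k$, then an averaging identity (Lemma~\ref{lem:gaps}) lets us reach $k$ forward edges by substituting $w$ for a stretch of its non-neighbours on $C$. It remains to put the displaced vertices back without loss. Lemma~\ref{lem:extend} does this for all but at most three of them.

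The difficulty specific to Ore's condition is that a remaining vertex $x$ may have small degree. In that case $w$ has large degree, so many different substitutions are available. Each of them must leave out a vertex of small degree, and these vertices form a clique. This gives a lower bound on $d(x)$, which is good enough to apply the averaging identity to $x$ and exchange it for vertices of large degree.

\smallskip

Let $C$ be a cycle and let $w\notin V(C)$ satisfy $d(w,C)\ge2$. The neighbours of $w$ cut $C$ into $d(w,C)$ edge-disjoint paths, which we call the {\it gaps} of $w$ in $C$. A gap is {\it trivial} if it is a single edge. For a gap $I=C[y,z]$, let $C_I$ be the cycle obtained from $C$ by replacing $I$ with $ywz$. Let $P_I$ be the path formed by the interior vertices of $I$, traversed {\it in reverse}. The {\it gain} of $I$ is
$$g(I):=\sigma^+(C_I)-\sigma^+(C)=\sigma^+(ywz)-\sigma^+(I).$$
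Part~(i) of the next lemma takes the place of the analysis of intervals in~\cite{FL}. A similar averaging, for vertices adjacent to a whole path, is used in~\cite{AGG}.

\begin{lemma}\label{lem:gaps}
The gaps of $w$ in $C$ have the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item Their gains sum to $d(w,C)-\sigma^+(C)$. Hence some gap has gain at least $1-\sigma^+(C)/d(w,C)$.
\item Every gap $I$ satisfies $\sigma^-(P_I)\le\sigma^+(I)\le2-g(I)$.
\item A trivial gap $yy^+$ has gain at least $-1$, and equality requires $w\to y$ and $y^+\to w$. Hence one of any two consecutive trivial gaps has non-negative gain.
\end{enumerate}
\end{lemma}

\begin{proof}
Each edge between $w$ and $C$ lies in two of the paths $ywz$ and is forward in exactly one of them. Each edge of $C$ lies in exactly one gap. This proves (i). Parts (ii) and (iii) are immediate from the definition of $g(I)$.
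\end{proof}

Let $P$ be a path from $u$ to $u'$, where possibly $u=u'$, and let $H$ be a cycle or path disjoint from $P$. To {\it insert} $P$ into $H$ is to replace an edge $yy^+$ of $H$ with $yPy^+$, where $y\sim u$ and $u'\sim y^+$. If $P$ cannot be inserted into $H$, then at most one of these two adjacencies holds for each edge of $H$, and so
\begin{equation}\label{eq:insert}
d(u,H)+d(u',H)\le\begin{cases}|H|&\text{if $H$ is a cycle,}\\ |H|+1&\text{if $H$ is a path.}\end{cases}
\end{equation}
An insertion is {\it free} if it does not decrease $\sigma^+$. In particular, any insertion of a path with a forward edge is free. A cycle is {\it saturated} if no path has a free insertion into it. A cycle $D$ {\it extends} $C$ if it arises from $C$ by a possibly empty sequence of free insertions. In that case $\sigma^+(D)\ge\sigma^+(C)$, and moreover
\begin{equation}\label{eq:extend}
\sigma^+(D[y,z])\ge\sigma^+(C[y,z])\quad\text{for all distinct }y,z\in V(C).
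\end{equation}

The next lemma adapts the exchange used in~\cite[Lemma~2.1]{FL} to a degree sum condition.

\begin{lemma}\label{lem:exchange}
Let $G$ be an oriented graph on $n$ vertices with $\sigma_2(G)\ge n+1$, and let $(C,P)$ split $G$. Suppose that $\sigma^-(P)\le3$, that $|P|=1$ or $\sigma^+(P)\ge1$, and that each end of $P$ has at least two neighbours on $C$. Then at least one of the following holds.
\begin{enumerate}[label={\rm(\roman*)}]
\item Some initial or final subpath $P'$ of $P$ with $\sigma^+(P')\ge1$ can be inserted into $C$.
\item There is a Hamilton cycle $C^*$ in $G$ with $\sigma^+(C^*)\ge\sigma^+(C)+\sigma^+(P)-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=u_1\dots u_s$ and suppose that (i) fails. We may assume that $P$ cannot be inserted into $C$, as otherwise (ii) holds. Choose distinct $y,z\in V(C)$ with $y\sim u_1$ and $z\sim u_s$ so that $C[y,z]$ is as short as possible. The interior of $C[y,z]$ is a non-empty path $Q$, from $q:=y^+$ to $q':=z^-$, and it contains no neighbour of $u_1$ or $u_s$. Let $B:=C[z,y]$, so that $n=|B|+|Q|+s$. By~\eqref{eq:insert},
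\begin{equation}\label{eq:ends}
d(u_1)+d(u_s)\le|B|+1+2(s-1).
\end{equation}

If $u_j\sim q$, then $j\ge2$ and $u_1\dots u_j$ can be inserted between $y$ and $q$. As (i) fails, $u_{j-1}u_j$ is a backward edge that precedes all forward edges of $P$. Likewise, if $u_j\sim q'$, then $j\le s-1$ and $u_ju_{j+1}$ is a backward edge that follows all forward edges of $P$. Since $P$ has a forward edge or no edge at all, we obtain $d(q,P)+d(q',P)\le\sigma^-(P)\le3$.

If $Q$ cannot be inserted into $B$, then~\eqref{eq:insert} gives
$$d(q)+d(q')\le|B|+1+2(|Q|-1)+3.$$
Adding~\eqref{eq:ends} yields $d(u_1)+d(q)+d(u_s)+d(q')\le2n+1$. This is impossible, because $u_1\not\sim q$ and $u_s\not\sim q'$. So we can insert $Q$ into $B$, and then close the resulting path with $yPz$. The Hamilton cycle obtained in this way traverses all edges of $P$, and all but three edges of $C$, in their original direction. Thus (ii) holds.
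\end{proof}

\begin{lemma}\label{lem:extend}
Let $G$ be an oriented graph on $n$ vertices with $\sigma_2(G)\ge n+1$, and let $(C,P)$ split $G$. Suppose that $\sigma^-(P)\le3$, that each vertex of $P$ has at least two neighbours on $C$, and that no Hamilton cycle $C^*$ has $\sigma^+(C^*)\ge\sigma^+(C)$. Then there is a saturated cycle $D$ extending $C$ such that $R:=V(G)\setminus V(D)$ is a clique with $1\le|R|\le3$. Moreover,
\begin{equation}\label{eq:pair}
d(u)+d(u')\le n+|R|-2\quad\text{for all distinct }u,u'\in R.
\end{equation}
\end{lemma}

\begin{proof}
Among all pairs $(D,P')$ that split $G$, with $D$ extending $C$ and $\sigma^-(P')\le3$, choose one with $s:=|P'|$ minimum. Write $P'=u_1\dots u_s$ and $R:=V(P')$. By hypothesis, $s\ge1$. We first observe that
\begin{equation}\label{eq:nopath}
\text{no path $P''$ with vertex set $R$ has both $\sigma^+(P'')\ge3$ and $\sigma^-(P'')\le3$.}
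\end{equation}
Otherwise we apply Lemma~\ref{lem:exchange} to $(D,P'')$. Outcome (i) contradicts the minimality of $s$, and outcome (ii) contradicts our hypothesis on Hamilton cycles. Applying~\eqref{eq:nopath} to $P'$ gives $\sigma^+(P')\le2$, and then applying it to the reverse of $P'$ gives $\sigma^-(P')\le2$. Hence $s\le5$.

Suppose that some path with vertex set $R$ has distinct non-adjacent ends $u,u'$. In one of its two directions it has a forward edge, and in that direction it cannot be inserted into $D$. By~\eqref{eq:insert},
$$n+1\le d(u)+d(u')\le(n-s)+d(u,R)+d(u',R)\le(n-s)+2(s-2).$$
This forces $s=5$, with $u$ and $u'$ both adjacent to the other three vertices of $R$.

Therefore, if $s=5$, then one of $u_1u_2u_3u_4u_5u_1$ and $u_1u_2u_5u_4u_3u_1$ is a cycle. Traverse it so that it has at least three forward edges, and delete one edge, a backward one if possible. The resulting path contradicts~\eqref{eq:nopath}. So $s\le4$, and if $s\ge2$ then every path with vertex set $R$ has adjacent ends.

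Suppose that $s=4$, so that $u_1u_2u_3u_4u_1$ is a cycle. If it has a chord, say $u_1\sim u_3$, then the path $u_2u_1u_3u_4$ shows that $u_2\sim u_4$. Then $R$ is a clique, and R\'edei's theorem contradicts~\eqref{eq:nopath}. So the cycle has no chord. By the minimality of $s$, neither the edge joining $u_1,u_2$ nor the edge joining $u_3,u_4$ can be inserted into $D$ in its forward direction. Hence~\eqref{eq:insert} gives $\sum_{i=1}^4d(u_i)\le2(n-4)+8=2n$. This is impossible, as $u_1\not\sim u_3$ and $u_2\not\sim u_4$.

Thus $s\le3$ and $R$ is a clique. Every subset of $R$ is spanned by a path with at most two edges, so $D$ is saturated by the minimality of $s$. In particular, no edge inside $R$ can be inserted into $D$ in its forward direction. By~\eqref{eq:insert}, distinct $u,u'\in R$ satisfy $d(u)+d(u')\le(n-s)+2(s-1)$, which is~\eqref{eq:pair}.
\end{proof}

With these lemmas in hand, we turn to the main theorem.

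\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We use induction on $n$. Let $k:=\lceil\sigma_2(G)/2\rceil$. If $G$ is a tournament, then $k=n-1$ and R\'edei's theorem gives the result. If $2k\le n+1$, then Ore's theorem gives a Hamilton cycle $C$, and $\sigma_{\max}(C)\ge\lceil n/2\rceil\ge k$. So we may assume that $G$ is not a tournament and that
\begin{equation}\label{eq:k}
\sigma_2(G)\ge2k-1\ge n+1.
\end{equation}
As $\sigma_2(G)\le2n-4$, we have $n\ge5$ and $k\ge4$. Suppose for a contradiction that
\begin{equation}\label{eq:no}
\text{every Hamilton cycle $C^*$ in $G$ has $\sigma^+(C^*)\le k-1$.}
\end{equation}

Call a vertex {\it heavy} if its degree is at least $k$, and {\it light} otherwise. We shall use the following consequences of~\eqref{eq:k} repeatedly.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F1} The light vertices form a clique. Equivalently, every non-neighbour of a light vertex is heavy.
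\item\label{F2} Any two non-adjacent vertices have at least three common neighbours. In particular, $\delta(G)\ge3$.
\item\label{F3} If $C$ is a Hamilton cycle of $G-w$ and $I$ is a gap of $w$ in $C$, then $(C_I,P_I)$ splits $G$ and every vertex of $P_I$ has at least three neighbours on $C_I$.
\end{enumerate}
Here~\ref{F3} follows from~\ref{F2}, since $w$ has no neighbour in $P_I$.

Our first claim says that it suffices to find a suitable cycle that misses only heavy vertices.

\begin{claim}\label{clm:heavy}
If $(C,P)$ splits $G$, $\sigma^-(P)\le3$ and $P$ contains no light vertex, then $\sigma^+(C)\le k-1$.
\end{claim}

\begin{proofclaim}
Suppose not, and take a counterexample with $\sigma^+(C)$ maximum. As $|C|\ge k$, each vertex of $P$ has at least $k-(n-k-1)\ge3$ neighbours on $C$. So Lemma~\ref{lem:extend} applies. Two heavy vertices have degree sum at least $n+2$, so by~\eqref{eq:pair} the resulting cycle misses exactly one vertex. Hence we may assume that $P$ is a single heavy vertex $w$. Write $d(w)=k+t$, where $t\ge0$.

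Since $d(w)>|C|/2$, the vertex $w$ has a trivial gap in $C$. By Lemma~\ref{lem:gaps}(iii) and~\eqref{eq:no}, we have $\sigma^+(C)=k$, and every trivial gap has gain $-1$. The number of non-neighbours of $w$ is $n-1-k-t\le k-3-t$. Summing over all gaps and using Lemma~\ref{lem:gaps}(i), we get
\begin{equation}\label{eq:surplus}
\sum_I\big(g(I)+1-|P_I|\big)\ge t+(k+t)-(k-3-t)=3(t+1).
\end{equation}
A gap $I$ contributes a positive term only if $1\le|P_I|\le g(I)\le2$. Suppose that such a gap has $|P_I|=2$. Then $\sigma^+(C_I)=k+2$. Apply Lemma~\ref{lem:exchange} to $C_I$ and the edge $P_I$, traversed forwards. Either outcome gives a Hamilton cycle with at least $k$ forward edges, contrary to~\eqref{eq:no}.

So each positive term in~\eqref{eq:surplus} has $|P_I|=1$ and is at most $2$. It follows that $3(t+1)\le2(k-3-t)$, that is, $t+1\le(2k-4)/5$. Fix a gap $I$ with a positive term, let $x$ be its interior vertex, and put $C':=C_I$. Then $k+1\le\sigma^+(C')\le k+2$, so $x$ is light by the maximality of $\sigma^+(C)$. As $x\not\sim w$,
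$$2d(x)\ge2(k-1-t)\ge\frac{6k+8}{5}>k+2\ge\sigma^+(C').$$
By Lemma~\ref{lem:gaps}(i), some gap $J$ of $x$ in $C'$ has $g(J)\ge0$. Now $\sigma^+(C'_J)\ge k+1$ and $\sigma^-(P_J)\le2$, and $P_J$ contains no light vertex by~\ref{F1}. This contradicts the maximality of $\sigma^+(C)$.
\end{proofclaim}

Next we deal with a single missing vertex whose degree is not too small.

\begin{claim}\label{clm:single}
Let $\gamma\in\{1,2\}$, and let $D$ be a Hamilton cycle of $G-x$ with $\sigma^+(D)\ge k-1+\gamma$. Then $(\gamma+1)d(x)<k+2\gamma$.
\end{claim}

\begin{proofclaim}
By Claim~\ref{clm:heavy}, $x$ is light. Lemma~\ref{lem:exchange}, applied with the one-vertex path $x$, together with~\eqref{eq:no} gives $\sigma^+(D)\le k+2$. Suppose that $(\gamma+1)d(x)\ge k+2\gamma$, and let $J$ be a gap of $x$ in $D$ with maximum gain. For either value of $\gamma$ we have $3d(x)>k+2\ge\sigma^+(D)$, so $g(J)\ge-1$ by Lemma~\ref{lem:gaps}(i). If $\sigma^+(D)=k$, then $\gamma=1$ and $2d(x)>\sigma^+(D)$, so in fact $g(J)\ge0$. In all cases $\sigma^+(D_J)\ge k$ and $\sigma^-(P_J)\le3$. Since $P_J$ contains no light vertex by~\ref{F1}, this contradicts Claim~\ref{clm:heavy}.
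\end{proofclaim}

As $G$ is not a tournament, it has a heavy vertex. For the rest of the proof, let $w$ be a heavy vertex of {\it smallest} degree, and write $d(w)=k+t$. Let $m$ be the number of light non-neighbours of $w$. By~\eqref{eq:k}, \ref{F1} and~\ref{F2}, every non-neighbour $x$ of $w$ satisfies
\begin{equation}\label{eq:degrees}
d(x)\ge k-1-t,\qquad\text{and also}\qquad d(x)\ge(m-1)+3\quad\text{if $x$ is light.}
\end{equation}

We have $\sigma_2(G-w)\ge\sigma_2(G)-2\ge n-1$. By induction, $G-w$ has a Hamilton cycle $C$ with $\sigma^+(C)\ge k-1$, and equality holds by Claim~\ref{clm:heavy}. Let $\mathcal I$ be the set of gaps of $w$ in $C$ with positive gain. By Lemma~\ref{lem:gaps}(i),
\begin{equation}\label{eq:total}
\sum_{I\in\mathcal I}g(I)\ge t+1.
\end{equation}
For $I\in\mathcal I$ we have $\sigma^+(C_I)\ge k$ and $\sigma^-(P_I)\le1$. By~\ref{F3} and~\eqref{eq:no}, Lemma~\ref{lem:extend} gives a saturated cycle $D^I$ that extends $C_I$ and misses exactly a clique $R^I\subseteq V(P_I)$ with $1\le|R^I|\le3$. Apply Lemma~\ref{lem:exchange} to $D^I$ and a directed path spanning $R^I$. Outcome (i) is excluded by saturation, so outcome (ii) and~\eqref{eq:no} give the upper bound in
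\begin{equation}\label{eq:range}
k-1+g(I)\le\sigma^+(D^I)\le k+3-|R^I|.
\end{equation}
By Claim~\ref{clm:heavy}, each $R^I$ contains a light vertex.

\begin{claim}\label{clm:two}
For every $I\in\mathcal I$, the set $R^I$ contains at least two light vertices.
\end{claim}

\begin{proofclaim}
If $|R^I|=3$, then~\eqref{eq:pair} shows that $R^I$ contains at most one heavy vertex. Suppose that $R^I=\{x,u\}$, with $x$ light and $u$ heavy. By the choice of $w$, we have $d(x)+d(u)\ge d(x)+d(w)\ge n+1$, contrary to~\eqref{eq:pair}. So the claim holds whenever $|R^I|\ge2$.

It remains to exclude $|R^I|=1$. Among the gaps $I\in\mathcal I$ with this property, choose one with $\gamma:=g(I)$ maximum, and let $R^I=\{x\}$. For every $J\in\mathcal I$, the gain $g(J)$ is at most $\gamma$ times the number of light vertices in $R^J$. Indeed, this follows from the choice of $I$ if $|R^J|=1$, and from $g(J)\le2$ otherwise. The sets $R^J$ are disjoint and contain no neighbour of $w$, so~\eqref{eq:total} gives $t+1\le\gamma m$. By~\eqref{eq:degrees},
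$$k\le d(x)+t+1\le d(x)+\gamma m\le d(x)+\gamma(d(x)-2).$$
This contradicts Claim~\ref{clm:single}, applied to $D^I$.
\end{proofclaim}

\begin{claim}\label{clm:one}
We have $|\mathcal I|=1$.
\end{claim}

\begin{proofclaim}
By~\eqref{eq:total}, $\mathcal I$ is non-empty. Suppose that $I,J\in\mathcal I$ are distinct, and put $D:=D^I$. By Claim~\ref{clm:two}, the clique $R^I$ is spanned by a path $P$ whose ends are distinct light vertices. Traverse $P$ so that $\sigma^+(P)\ge1$. By the same claim, $J$ has two light interior vertices $y$ and $z$, say with $y$ before $z$.

The path $C_I[y,z]$ is contained in $J$, so it has at most one forward edge. By~\eqref{eq:extend},
$$\sigma^+(D[z,y])\ge\sigma^+(C_I[z,y])\ge k-1.$$
As $\sigma^+(D)\le k+1$ by~\eqref{eq:range}, it follows that $\sigma^+(D[y,z])\le2$.

Let $z'$ be the first light vertex after $y$ on $D$; it lies on $D[y,z]$. By~\ref{F1}, we may replace $D[y,z']$ with $yPz'$. The new cycle contains $D[z,y]$ and $P$, so it has at least $k$ forward edges. It misses precisely the interior of $D[y,z']$. Traversed in reverse, this is a path with no light vertex and at most two backward edges. This contradicts Claim~\ref{clm:heavy}.
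\end{proofclaim}

Let $\mathcal I=\{I\}$, and put $D:=D^I$ and $s:=|R^I|\in\{2,3\}$. By~\eqref{eq:total} and~\eqref{eq:range},
$$\sigma^+(D)\ge k+t\qquad\text{and}\qquad s+t\le3.$$
Let $P$ be a directed path spanning $R^I$, say from $u$ to $u'$. Let $A$ and $B$ be the sets of neighbours of $u$ and $u'$ on $D$, respectively. From now on, successors are taken along $D$. By~\eqref{eq:degrees} and~\ref{F3},
\begin{equation}\label{eq:AB}
|A|,|B|\ge\max\{k-t-s,3\}.
\end{equation}
Since $D$ is saturated, $P$ cannot be inserted into $D$, so $A^+\cap B=\emptyset$. We distinguish two cases.

\smallskip
\noindent{\it Case 1: $s+t=3$.} Suppose that $y\in A$ and $y^{++}\in B$. Then $y^+\notin A\cup B$. One of $u,u'$ is light by Claim~\ref{clm:two}, so $y^+$ is heavy. Replacing $yy^+y^{++}$ with $yPy^{++}$ gives a Hamilton cycle of $G-y^+$ with at least $(k+t)-2+(s-1)=k$ forward edges, contrary to Claim~\ref{clm:heavy}. Hence $B$ is disjoint from $A^+\cup A^{++}$.

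In particular, $A\ne V(D)$. Let $r$ be the number of maximal intervals of $D$ contained in $A$. Then $|A^+\cup A^{++}|=|A|+r$, and so by~\eqref{eq:AB} and~\eqref{eq:k},
$$r\le|D|-|A|-|B|\le(n-s)-2(k-3)\le4-s.$$
Recall that $|A|\ge3$. If $s=3$, then $A$ contains three consecutive vertices of $D$. By Lemma~\ref{lem:gaps}(iii), $u$ has a free insertion into $D$, a contradiction.

If $s=2$, then $t=1$ and $A$ contains two consecutive vertices of $D$. Inserting $u$ between them gives a Hamilton cycle of $G-u'$ with at least $k$ forward edges. Both $u$ and $u'$ are light, so $m\ge2$, and~\eqref{eq:degrees} gives $2d(u')\ge(k-2)+4=k+2$. This contradicts Claim~\ref{clm:single} with $\gamma=1$.

\smallskip
\noindent{\it Case 2: $s=2$ and $t=0$.} Here $u\to u'$ and both vertices are light. We have $|A|,|B|\ge k-2\ge|D|/2$. As $A^+\cap B=\emptyset$, it follows that $|A|=|D|/2$ and $B=V(D)\setminus A^+$.

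It suffices to find a vertex $y$ of $D$ with $y^+\notin A$ such that $yuu'y^{++}$ or $yu'uy^{++}$ is a path with at least two forward edges. Indeed, substituting this path for $yy^+y^{++}$ gives a Hamilton cycle of $G-y^+$ with at least $k$ forward edges. As $y^+$ is heavy by~\ref{F1}, this contradicts Claim~\ref{clm:heavy}.

Suppose first that $y\to u$ for some $y\in A$. Since $D$ is saturated, Lemma~\ref{lem:gaps}(iii) gives $y^+\notin A$. Hence $y^{++}\in B$, and the path $yuu'y^{++}$ is as required.

So we may assume that $u\to y$ for all $y\in A$. By saturation and Lemma~\ref{lem:gaps}(iii), no two vertices of $A$ are consecutive on $D$. Thus $A$ consists of every second vertex of $D$, and $B=A$. Fix $z\in A$. If $u'\to z$, then the path $z^{--}uu'z$ is as required. Otherwise $z\to u'$, and the path $zu'uz^{++}$ is as required. This final contradiction completes the proof.
\end{proof}

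\section{Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

The condition $\delta(G)\ge3n/4$ does not pass to induced subgraphs, so we cannot simply delete a vertex. Instead we cover longer and longer initial segments of a suitable ordering of $V(G)$, and allow the cycle to use later vertices as connectors. The following lemma shows that covering a new vertex costs essentially one backward edge.

\begin{lemma}\label{lem:cover}
Let $G$ be an oriented graph on $n$ vertices with $\delta(G)\ge3n/4$. For every cycle $C$ and every $X\subseteq V(G)$, there is a cycle $C'$ containing $V(C)\cup X$ with $\sigma^-(C')\le\max\{\sigma^-(C),1\}+|X|$.
\end{lemma}

\begin{proof}
By iteration, it is enough to treat $X=\{x\}$ with $x\notin V(C)$. Every vertex has at most $b:=n-1-\delta(G)\le n/4-1$ non-neighbours. If $d(x,C)>2b$, then $d(x,C)>2|C|/3$, so $x$ has three consecutive neighbours on $C$. By Lemma~\ref{lem:gaps}(iii), $x$ has a free insertion into $C$, and this increases $\sigma^-$ by at most one.

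Otherwise $x$ has at least $n-1-3b\ge b+3$ neighbours outside $C$, and each $y\in V(C)$ is adjacent to at least three of them. Greedily choose one such common neighbour $p(y)$ for each $y\in V(C)$, so that $p(y)\ne p(y^+)$ for all $y$. Let $C^y$ be the cycle obtained by inserting the path $p(y)\,x\,p(y^+)$ between $y$ and $y^+$. Over all these insertions, each path $y\,p(y)\,x$ is traversed once in each direction, so it accounts for exactly two backward edges. Hence
$$\sum_{y\in V(C)}\big(\sigma^-(C^y)-\sigma^-(C)\big)=2|C|-\sigma^-(C).$$
Some term is at most $2$, and if $\sigma^-(C)\ge1$ then some term is at most $1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:dense}}]
Let $\ell:=\col(\overline G)\le n-\delta(G)$. By R\'edei's theorem we may assume that $\ell\ge2$. Order the vertices as $v_1,\dots,v_n$ so that each has at most $\ell-1$ earlier non-neighbours, and let $S_i:=\{v_1,\dots,v_i\}$. We show by induction that, for $\ell+1\le i\le n$, some cycle containing $S_i$ has at most $\ell$ backward edges. The case $i=n$ is the theorem.

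The vertex $v_{\ell+1}$ has a neighbour in $S_\ell$. As $\delta(G)>n/2$, these two vertices lie in a triangle, which we traverse so that it has at most one backward edge. Applying Lemma~\ref{lem:cover} to this triangle and the other $\ell-1$ vertices of $S_{\ell+1}$ settles the case $i=\ell+1$.

Now let $i\ge\ell+2$, and let $C$ be a cycle containing $S_{i-1}$ with $\sigma^-(C)\le\ell$. We may assume that $w:=v_i\notin V(C)$. By Lemma~\ref{lem:cover}, we may also assume that $\sigma^-(C)=\ell$. Note that $d(w,C)\ge(i-1)-(\ell-1)\ge2$. For each gap $I$ of $w$ in $C$, let $X_I:=V(P_I)\cap S_{i-1}$. Then $\sum_I|X_I|\le\ell-1$. Applying Lemma~\ref{lem:gaps}(i) to the reverse of $C$, we obtain
$$\sum_I\big(\sigma^-(C_I)-\ell+|X_I|\big)\le\big(d(w,C)-\ell\big)+(\ell-1)<d(w,C).$$
The sum has $d(w,C)$ integer terms, so some gap $I$ satisfies $\sigma^-(C_I)+|X_I|\le\ell$. We also have $1+|X_I|\le\ell$. Thus Lemma~\ref{lem:cover}, applied to $C_I$ and $X_I$, gives the required cycle.
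\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The obstruction in Construction~\ref{con:sharp} is a large independent set. By the Gallai--Milgram theorem~\cite{GM}, the vertices of any oriented graph $G$ can be partitioned into at most $\alpha(G)$ directed paths, where $\alpha(G)\le\col(\overline G)$ is the independence number. One might therefore hope that Theorems~\ref{thm:main} and~\ref{thm:dense} hold with the bound $n-\alpha(G)$. Gerke, Guo, Gutin, Hao, Veeranonchai and Yeo~\cite{GGG} showed that this bound fails for some $2$-connected digraphs with $\alpha=2$. The next construction shows that it fails by an unbounded amount even when the minimum degree is close to $n$.

\begin{construction}\label{con:alpha}
Given integers $a\ge2$ and $c\ge4$, let $m:=ca$ and $V(G):=\{1,\dots,a\}\times\{1,\dots,m\}$. For $x<y$, add an edge from $(i,x)$ to $(j,y)$ whenever $i=j$ or $a<y-x<m-a$.
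\end{construction}

Here $n=ca^2$ and $\alpha(G)=a$, and every vertex has degree $n-1-(a-1)(2a+1)>(1-2/c)n$. Let $C$ be a Hamilton cycle, traversed in either direction. Give a step from $(i,x)$ to $(j,y)$ length $y-x$ if it is forward, and length $y-x+m$ if it is backward. The lengths sum to $m\,\sigma^-(C)$. Every step has length at least $1$. At least $a$ steps change the first coordinate, and these have length at least $a+1$. Hence $m\,\sigma^-(C)\ge n+a^2$, and so $\sigma_{\max}(C)\le n-(1+1/c)\alpha(G)$.

We do not know whether Theorem~\ref{thm:dense} remains true under the sole assumption $\sigma_2(G)\ge n$. This would contain Theorem~\ref{thm:main}. It would also imply a second conjecture from~\cite{AGG}, which we have not resolved: that $\sigma_2(G)\ge n$ forces a Hamilton cycle $C$ with $\sigma_{\max}(C)\ge n-\delta(G)$. Indeed, under Ore's condition, listing first a vertex of minimum degree and then its neighbours shows that $\col(\overline G)\le\delta(G)$.

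\end{document}
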